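\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\def \C{{\mathbb C}}
\def \N{{\mathbb N}}
\def \O{{\mathcal O}}
\def \P{{\mathbb P}}
\def \T{{\mathcal T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\theoremstyle{definition}
\newtheorem*{thmq}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A splitting criterion for holomorphic Banach bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim extended the splitting theorems of Grothendieck and Gohberg to compact complex manifolds $X$ with $H^1(X,\O)=0$. We allow any compact $X$, and prove that a compact perturbation $E$ of a trivial Banach bundle is the sum of a trivial bundle and a finite rank bundle if and only if $H^1(X,E)$ is Hausdorff. For Hilbert bundles no perturbation hypothesis is needed: $E$ is a finite sum of finite rank bundles tensored with Hilbert spaces if and only if $H^1(X,\End E)$ is Hausdorff. This last statement fails for general Banach bundles.
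\end{abstract}

\maketitle

\section{Introduction}

We study when a holomorphic bundle of infinite rank can be assembled from bundles of finite rank. Throughout, $X$ is a connected compact complex manifold, and all bundles, sections, homomorphisms and direct sums are holomorphic.

Over the Riemann sphere, a finite rank bundle is a sum of line bundles, by Grothendieck \cite{Gr}. Gohberg \cite{G} showed that this persists, up to a trivial summand, for Banach bundles whose transition functions differ from the identity by compact operators. Lempert \cite{Le} introduced a wider class. A Banach bundle $E\to X$ is a \emph{compact perturbation} of $F\to X$ if there are an open cover $\{U_i\}$ of $X$ and fiberwise Fredholm homomorphisms $\varphi_i:E|U_i\to F|U_i$ whose differences are fiberwise compact. This is an equivalence relation. The most general splitting theorem known to us is the following.

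\begin{thmq}[Kim \cite{K}]
If $H^1(X,\O)=0$, then every compact perturbation of a trivial Banach bundle over $X$ is the sum of a trivial bundle and a finite rank bundle.
\end{thmq}

If $X$ is K\"ahler and $H^1(X,\O)\neq0$, an example in \cite[Section 4]{Le}, based on an idea of V\^aj\^aitu, shows that the conclusion can fail. Lempert notes that the first cohomology group of that example is not Hausdorff. Our first result says that this is the only obstruction, on any $X$.

\begin{thm}\label{thm1}
For a compact perturbation $E\to X$ of a trivial Banach bundle, the following are equivalent.
\begin{enumerate}[(a)]
\item $E$ is the sum of a trivial bundle and a finite rank bundle.
\item $H^1(X,E)$ is Hausdorff.
\item For some $p\in X$, the values at $p$ of the global sections of $E$ form a subspace of finite codimension in $E_p$.
\end{enumerate}
\end{thm}

Kim's theorem is a special case, because $H^1(X,\O)=0$ implies (b) by the finiteness theorem of Lempert \cite{Le}, which extends one of Leiterer \cite{Li}.

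The unperturbed bundle need not be trivial. Call a Banach bundle \emph{elementary} if it is isomorphic to a finite sum $\bigoplus_j V_j\otimes B_j$, where the $V_j$ are bundles of finite rank and the $B_j$ are Banach spaces.

\begin{thm}\label{thm2}
Let $F=\bigoplus_j V_j\otimes B_j$ be elementary, with all $B_j$ infinite dimensional. For a compact perturbation $E$ of $F$, the following are equivalent.
\begin{enumerate}[(a)]
\item $E\cong W\oplus\bigoplus_j V_j\otimes B_j'$, where $W$ has finite rank and the $B_j'\subset B_j$ are closed subspaces of finite codimension.
\item $E$ is elementary.
\item $H^1(X,\End E)$ is Hausdorff.
\item $H^1(X,\Hom(V_j,E))$ is Hausdorff for every $j$.
\end{enumerate}
These conditions hold for all compact perturbations of $F$ if and only if $H^1(X,\End F)=0$.
\end{thm}

Conditions (b) and (c) do not mention $F$, so one may ask whether they are equivalent for every bundle $E$. Our main result is that for Hilbert bundles they are.

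\begin{thm}\label{thm3}
A holomorphic Hilbert bundle $E\to X$ is elementary if and only if $H^1(X,\End E)$ is Hausdorff.
\end{thm}

Here nothing is assumed about the transition functions, and the fibers need not be separable. In the Hilbert case we can therefore replace the trivial bundle in Kim's theorem by any infinitesimally rigid bundle.

\begin{cor}\label{cor}
Let $F\to X$ be a Hilbert bundle or an elementary Banach bundle, with $H^1(X,\End F)=0$. If $E$ is a compact perturbation of $F$, then $E\cong F'\oplus W$ and $F\cong F'\oplus W'$, with $F'$ elementary and $W,W'$ of finite rank.
\end{cor}

Theorem \ref{thm3} does not extend to all Banach bundles. In Section \ref{sec:ex} we construct a Banach bundle $E\to\P_1$ with $H^1(\P_1,\End E)=0$ that is not elementary. The same example shows that compact operators cannot be replaced by strictly singular ones in Theorem \ref{thm2}. We do not know whether compact perturbations of such non-elementary rigid bundles must agree with them up to finite rank summands.

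The closest relative of Theorem \ref{thm3} that we know is a theorem of Apostol \cite{Ap} on a single Hilbert space operator $T$: the map $w\mapsto Tw-wT$ has closed range if and only if $T$ is similar to a finite sum of operators $J\otimes\id$, with $J$ a Jordan block. We do not use that result.

\section{Basic Notions}

We write $L(A,B)$ for the bounded operators between Banach spaces, and $L(B)=L(B,B)$. Each bundle $G$ is given a continuous norm on its fibers, and $\Gamma(G)$ is the Banach space of global sections with the sup norm. The groups $H^q(X,G)$ are topologized as in \cite[Section 2]{Le}. For a countable cover by open sets over which $G$ is trivial, the holomorphic cochains form Fr\'echet spaces under locally uniform convergence, and the map sending a cocycle to its class in $H^q(X,G)$ is continuous. We shall use two known theorems.

\begin{thm}[{Kim \cite[Theorem 4.2]{K}}]\label{kim}
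If $V\to X$ has finite rank and $B$ is a Banach space, the natural map $H^q(X,V)\otimes B\to H^q(X,V\otimes B)$ is a topological isomorphism.
\end{thm}

\begin{thm}[{Lempert \cite[Theorem 1.2]{Le}}]\label{lempert}
Let $G$ be a compact perturbation of $G_0$. If $\dim H^q(X,G_0)<\infty$ and $H^{q+1}(X,G_0)$ is Hausdorff, then $H^q(X,G)$ is finite dimensional and Hausdorff.
\end{thm}

By Theorem \ref{kim}, elementary bundles have Hausdorff cohomology. If $E$ and $F$ are elementary then so is $\Hom(E,F)$, because
\[\Hom(V\otimes B,V'\otimes B')=\Hom(V,V')\otimes L(B,B').\]

In each argument we fix a finite open cover $\{U_i\}$ of $X$ such that the trivializations and local homomorphisms involved are defined on neighborhoods of the $\overline U_i$. Let $C^q(G)$ be the Banach space of \emph{bounded} holomorphic $q$-cochains of this cover, with the sup norm. The coboundary $\delta:C^0(G)\to C^1(G)$, $(\delta s)_{il}=s_l-s_i$, has kernel $\Gamma(G)$. Homomorphism valued $0$-cochains are composed componentwise. The Hausdorff property will enter only through the following estimate.

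\begin{lem}\label{estimate}
If $H^1(X,G)$ is Hausdorff, there is a constant $\kappa$ such that
\begin{equation}\label{est}
\text{for each $s\in C^0(G)$ there is $\sigma\in\Gamma(G)$ with }\norm{s-\sigma}\le\kappa\norm{\delta s}.
\end{equation}
\end{lem}

\begin{proof}
The first \v Cech group of any cover injects into $H^1(X,G)$. Hence, in the Fr\'echet space of all holomorphic $1$-cocycles, the coboundaries are the preimage of the closed set $\{0\}\subset H^1(X,G)$, and so form a closed subspace. Choose compact sets $K_i\subset U_i$ covering $X$. By the open mapping theorem there is $\kappa'$ such that each $s\in C^0(G)$ admits $\sigma\in\Gamma(G)$ with $\norm{s_i-\sigma}\le\kappa'\norm{\delta s}$ on $K_i$, for all $i$. On $U_l\cap K_i$ we have $s_l-\sigma=(\delta s)_{il}+(s_i-\sigma)$, so $\kappa=\kappa'+1$ will do.
\end{proof}

\begin{lem}\label{proj}
If $G_0$ is elementary, there are a bounded projection $\Pi:C^0(G_0)\to\Gamma(G_0)$ and a constant $C$ with $\norm{s-\Pi s}\le C\norm{\delta s}$ for all $s\in C^0(G_0)$.
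\end{lem}

\begin{proof}
We may assume $G_0=V\otimes B$. Let $e_1,\dots,e_r$ be a basis of $\Gamma(V)$. The dual basis can be written as linear combinations of point evaluations. These define bounded operators $\lambda_a:C^0(V\otimes B)\to B$, and $\Pi s=\sum e_a\otimes\lambda_a(s)$ is a projection onto $\Gamma(V)\otimes B=\Gamma(G_0)$. With $\sigma$ as in \eqref{est}, $s-\Pi s=(\id-\Pi)(s-\sigma)$, which gives the inequality.
\end{proof}

\section{Sections of Compact Perturbations}\label{sec:sections}

In this section we compare the global sections of an elementary bundle $G_0$ with those of a compact perturbation $G$. By \cite[Proposition 4.2]{Le}, if the cover is fine enough there are homomorphisms $\varphi_i:G\to G_0$ and $\psi_i:G_0\to G$ near $\overline U_i$ such that
\[\varphi_i-\varphi_l,\qquad \psi_i-\psi_l,\qquad \psi_i\varphi_i-\id,\qquad \varphi_i\psi_i-\id\]
are fiberwise compact. They define operators $\varphi:C^0(G)\to C^0(G_0)$ and $\psi:C^0(G_0)\to C^0(G)$.

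The following remark, a variant of \cite[Proposition 4.1]{Le}, applies to arbitrary Banach bundles. If $k$ is a fiberwise compact homomorphism defined near $\overline U$, then $s\mapsto ks|U$ is a compact operator from global sections to bounded sections over $U$. Indeed, the image of the unit ball is equicontinuous on $\overline U$ by Cauchy's estimates, and it is pointwise precompact, so the Arzel\`a--Ascoli theorem applies. In particular,
\begin{equation}\label{cpt}
\begin{split}
&\delta\varphi\ \text{ and }\ \psi\varphi-\id\ \text{ are compact on }\Gamma(G),\\
&\delta\psi\ \text{ and }\ \varphi\psi-\id\ \text{ are compact on }\Gamma(G_0).
\end{split}
\end{equation}
For operators from global sections to $0$-cochains, we write $S\equiv S'$ if $S-S'$ is compact.

\begin{prop}\label{fred}
Let $\Phi=\Pi\varphi:\Gamma(G)\to\Gamma(G_0)$, with $\Pi$ as in Lemma \ref{proj}.
\begin{enumerate}[(a)]
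\item $\Phi\equiv\varphi$, and $\Phi$ has finite dimensional kernel and closed range.
\item If $G$ satisfies \eqref{est}, then $\Phi$ is Fredholm.
\item If $\Phi$ is Fredholm, there is a bounded operator $\Psi:\Gamma(G_0)\to\Gamma(G)$ with $\Psi\equiv\psi$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We have $\norm{\varphi s-\Phi s}\le C\norm{\delta\varphi s}$, so $\Phi\equiv\varphi$ by \eqref{cpt}. Hence $\psi\Phi$ differs from the inclusion $\Gamma(G)\subset C^0(G)$ by a compact operator. Therefore $\psi\Phi$, and with it $\Phi$, has finite dimensional kernel and closed range.

(b) Suppose the range of $\Phi$ has infinite codimension. By Riesz's lemma there is a bounded sequence $t_n\in\Gamma(G_0)$ whose classes modulo the range are at mutual distance at least $1/2$. By \eqref{cpt} we may assume that $\delta\psi t_n$ and $\varphi\psi t_n-t_n$ converge. Then $t_n'=t_{n+1}-t_n$ satisfies $\delta\psi t_n'\to0$ and $\varphi\psi t_n'-t_n'\to0$. By \eqref{est} there are $s_n\in\Gamma(G)$ with $s_n-\psi t_n'\to0$. Thus
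\[\Phi s_n-t_n'=\Pi\varphi(s_n-\psi t_n')+\Pi(\varphi\psi t_n'-t_n')\to0,\]
a contradiction.

(c) Choose $\Psi$ so that $\Phi\Psi-\id$ has finite rank. Then $\Psi\equiv\psi\Phi\Psi\equiv\psi$.
\end{proof}

\section{The Splitting of Banach Bundles}

Let $F=\bigoplus V_j\otimes B_j$ and $E$ be as in Theorem \ref{thm2}, and choose $\varphi_i:E\to F$ and $\psi_i:F\to E$ as in Section \ref{sec:sections}. Composition with these makes $\Hom(V_j,E)$ a compact perturbation of the elementary bundle $\Hom(V_j,F)$. Let $\Phi_j$ be the corresponding operator of Proposition \ref{fred}. For $b\in B_j$, let $\iota_b:V_j\to F$ be the homomorphism $v\mapsto v\otimes b$. Theorems \ref{thm1} and \ref{thm2} will follow from three propositions.

\begin{prop}\label{p1}
If every $\Phi_j$ is Fredholm, then $E$ splits as in Theorem \ref{thm2}(a).
\end{prop}

\begin{prop}\label{p2}
If $\End E$ satisfies \eqref{est}, then so does every $\Hom(V_j,E)$.
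\end{prop}

\begin{prop}\label{p3}
If $H^1(X,\Hom(V_j,V_k))\ne0$ for some $j,k$, then $F$ has a compact perturbation $E$ for which $H^1(X,\Hom(V_j,E))$ is not Hausdorff.
\end{prop}

The last step of the first proof is Kim's argument for \cite[Proposition 5.3]{K}.

\begin{proof}[Proof of Proposition \ref{p1}]
Take $\Psi_j$ from Proposition \ref{fred}(c), and define $\alpha:F\to E$ by
\[\alpha(v\otimes b)=(\Psi_j\iota_b)v,\qquad v\in V_j,\ b\in B_j.\]
This is locally bounded and holomorphic for each fixed $b$, so it is a global homomorphism. Since $b\mapsto\Psi_j\iota_b-\psi\iota_b$ is compact, $\alpha-\psi_i$ is fiberwise compact. Hence $\alpha$ is fiberwise Fredholm.

At a point $x$, the kernel of $\alpha$ lies in $\bigoplus V_{j,x}\otimes A_j$ for some finite dimensional $A_j\subset B_j$. If we replace each $B_j$ by a closed complement of $A_j$, then $\alpha$ becomes bounded below at $x$, hence near $x$. As $X$ is compact, after finitely many such replacements $\alpha$ is injective on all fibers. Locally, adding a finite dimensional complement of its range turns $\alpha$ into an isomorphism. So $Q=E/\alpha F$ is a bundle of finite rank, and there are local homomorphisms $r_i:E\to F$ with $r_i\alpha=\id$.

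The differences $r_l-r_i$ vanish on $\alpha F$ and define a class in
\[H^1(X,\Hom(Q,F))=\bigoplus_jH^1(X,\Hom(Q,V_j))\otimes B_j.\]
This class involves only finitely many vectors of each $B_j$. Choose bounded projections of $B_j$ onto closed finite codimensional subspaces $B_j'$ that annihilate these vectors. They induce a projection $\pi:F\to F'=\bigoplus V_j\otimes B_j'$ that annihilates the class. We can therefore correct the $\pi r_i$ by local homomorphisms factoring through $Q$, to obtain a global $r:E\to F'$ with $r\alpha=\pi$. Then $E=\alpha F'\oplus\Ker r$, and $\Ker r$ has finite rank.
\end{proof}

The next two proofs use the fact that an infinite dimensional Banach space $B$ admits bounded sequences $b_n\in B$, $f_n\in B^*$ with $f_n(b_n)=1$ and $f_n(b_m)=0$ for $n\neq m$. (Take a normalized basic sequence and extend its coefficient functionals.) We call $(b_n,f_n)$ a biorthogonal system.

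\begin{proof}[Proof of Proposition \ref{p2}]
Write $V=V_j$ and $B=B_j$. For $f\in B^*$, let $\pi_f:F\to V$ be $\id\otimes f$ on $V\otimes B$ and zero on the other summands. By the remark preceding \eqref{cpt}, the operators
\[b\mapsto\delta(\psi\iota_b),\qquad b\mapsto(\varphi\psi-\id)\iota_b,\qquad f\mapsto\delta(\pi_f\varphi)\]
are compact; for the last we use that adjoints of compact operators are compact. Choose a biorthogonal system $(b_n,f_n)$ along which all three converge, and put
\[a_n=\psi\iota_{b_{n+1}-b_n}\in C^0(\Hom(V,E)),\qquad c_n=\tfrac12\pi_{f_{n+1}-f_n}\varphi\in C^0(\Hom(E,V)).\]
Then $\delta a_n\to0$, $\delta c_n\to0$ and $c_na_n\to\id_V$. Replacing $c_n$ by $(c_na_n)^{-1}c_n$ for large $n$, we may assume that $c_na_n=\id_V$. Let $C$ bound all $\norm{a_n}$ and $\norm{c_n}$.

Let $t\in C^0(\Hom(V,E))$ with $\delta t\ne0$. For large $n$,
\[\norm{\delta(tc_n)}\le C\norm{\delta t}+\norm{t}\norm{\delta c_n}\le2C\norm{\delta t},\]
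so there is $\rho_n\in\Gamma(\End E)$ with $\norm{\rho_n-tc_n}\le2\kappa C\norm{\delta t}$. The $\rho_n$ are bounded. Hence for $n$ large enough $t'=\rho_na_n$ satisfies
\[\norm{t'-t}\le2\kappa C^2\norm{\delta t},\qquad\norm{\delta t'}\le\norm{\rho_n}\norm{\delta a_n}\le\tfrac12\norm{\delta t}.\]
Iterating $t\mapsto t'$, we converge to a global section within $4\kappa C^2\norm{\delta t}$ of $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
Let $a=(a_{il})$ be a cocycle in $\Hom(V_j,V_k)$ with class $[a]\ne0$. Take biorthogonal systems $(b_n,f_n)$ in $B_j$ and $(b_n',f_n')$ in $B_k$, the same one if $j=k$. The operator $Kb=\sum2^{-n}f_{2n}(b)b'_{2n+1}$ is compact and has infinite rank, and $K^2=0$ if $j=k$. Regard $N_{il}=a_{il}\otimes K$ as a local endomorphism of $F$. All products of the $N_{il}$ vanish, so $\id+N_{il}$ is a multiplicative cocycle. It defines a compact perturbation $E$ of $F$, with local isomorphisms $\varphi_i:E\to F$ satisfying $\varphi_i=(\id+N_{il})\varphi_l$.

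Suppose $H^1(X,\Hom(V_j,E))$ is Hausdorff. Below, $C$ denotes constants independent of $b\in B_j$. The cochain $(\varphi_i^{-1}\iota_b)$ has coboundary $(\varphi_i^{-1}N_{il}\iota_b)$, of norm at most $C\norm{Kb}$. By \eqref{est} there is a global $s:V_j\to E$ with $\norm{\varphi_is-\iota_b}\le C\norm{Kb}$ for all $i$.

Let $\bar B=B_j/\Ker K$, let $\bar K:\bar B\to B_k$ be the injection induced by $K$, and let $q:F\to V_j\otimes\bar B$ be the projection. Since $qN_{il}=0$, the $q\varphi_is$ glue to an element $\sigma\in\Gamma(\End V_j)\otimes\bar B$, and
\[\varphi_is-\varphi_ls=(a_{il}\otimes\bar K)\sigma.\]
The left side is a coboundary. Define $\mu:\Gamma(\End V_j)\to H^1(X,\Hom(V_j,V_k))$ by $\mu(d)=[ad]$. Theorem \ref{kim} gives $(\mu\otimes\bar K)\sigma=0$, and so $(\mu\otimes\id)\sigma=0$. On the other hand $(\mu\otimes\id)(q\iota_b)=[a]\otimes\bar b$, where $\bar b$ is the class of $b$. Hence
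\[\norm{\bar b}\le C\norm{\sigma-q\iota_b}\le C\norm{Kb}.\]
Thus $K$ has closed range, which is impossible for a compact operator of infinite rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Clearly (a) implies (b), and (b) implies (c) and (d) by Theorem \ref{kim}. If (c) or (d) holds, then each $\Hom(V_j,E)$ satisfies \eqref{est}, by Lemma \ref{estimate} and Proposition \ref{p2}. Propositions \ref{fred}(b) and \ref{p1} then give (a).

By Theorem \ref{kim}, $H^1(X,\End F)=0$ if and only if $H^1(X,\Hom(V_j,V_k))=0$ for all $j,k$. In that case $H^1(X,\Hom(V_j,F))=0$ and $H^2(X,\Hom(V_j,F))$ is Hausdorff, so (d) holds for every $E$ by Theorem \ref{lempert}. Otherwise (d) fails for some $E$ by Proposition \ref{p3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume that $E$ is a compact perturbation of $F=X\times B$ with $\dim B=\infty$. By Theorem \ref{thm2}, (a) and (b) are equivalent, and (a) obviously implies (c). Assume (c), and let $p\in U_i$. By Proposition \ref{fred}(a), $\Phi:\Gamma(E)\to\Gamma(F)=B$ differs by a compact operator from $s\mapsto\varphi_i(p)s(p)$. The latter has range of finite codimension, hence so does $\Phi$. Thus $\Phi$ is Fredholm, and Proposition \ref{p1} gives (a).
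\end{proof}

\section{The Splitting of Hilbert Bundles}

In this section $E\to X$ is a Hilbert bundle with $H^1(X,\End E)$ Hausdorff. Direct summands of $E$ inherit this property. We deduce Theorem \ref{thm3} from the following three propositions.

\begin{prop}\label{h1}
If $E\ne0$, then $E$ has a nonzero direct summand of finite rank.
\end{prop}

\begin{prop}\label{h2}
If $V$ is an indecomposable direct summand of $E$ of finite rank, then $E\cong(V\otimes Y)\oplus E'$, where $Y$ is a Hilbert space and $E'$ has no direct summand isomorphic to $V$.
\end{prop}

\begin{prop}\label{h3}
Up to isomorphism, $E$ has only finitely many indecomposable direct summands of finite rank.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm3} and Corollary \ref{cor}]
The condition in Theorem \ref{thm3} is necessary by Theorem \ref{kim}. For sufficiency, apply Propositions \ref{h1} and \ref{h2} to $E$, then to $E'$, and so on. The indecomposable bundles $V$ that occur are pairwise nonisomorphic summands of $E$. By Proposition \ref{h3} the process stops, and it can stop only when the remaining bundle is zero.

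In Corollary \ref{cor}, $F$ is therefore elementary in both cases. Discard the summands $V_j\otimes B_j$ with $\dim B_j<\infty$, and apply Theorem \ref{thm2}.
\end{proof}

To prove the propositions we study a fiber of $E$ as a module over $R=\Gamma(\End E)$. Let $\tau_i$ be trivializations of $E$ near $\overline U_i$, with fiber a Hilbert space $H$, and let $g_{il}=\tau_i\tau_l^{-1}$. For $\rho\in R$ write $\rho_i=\tau_i\rho\tau_i^{-1}$. We give $R$ the Banach algebra norm $\norm\rho=\max_i\sup_{x\in U_i}\norm{\rho_i(x)}$. Fix $p\in U_1$, identify $E_p$ with $H$ by $\tau_1$, and let $R$ act on $H$ by $\rho v=\rho_1(p)v$.

The operators $g_{il}(x)$, $x\in\overline U_i\cap\overline U_l$, and their adjoints form a norm compact set $\T\subset L(H)$. For $w\in L(H)$ put
\[[w]=\sup_{T\in\T}\norm{Tw-wT}.\]
The cochain $(\tau_i^{-1}w\tau_i)$ has coboundary $(\tau_i^{-1}(g_{il}w-wg_{il})\tau_l)$. So by Lemma \ref{estimate} there is a constant $C_0$ such that each $w\in L(H)$ admits $\rho\in R$ with
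\begin{equation}\label{near}
\norm{\rho_i(x)-w}\le C_0[w]\qquad\text{for all $i$ and all }x\in U_i.
\end{equation}

The first lemma supplies operators with $[w]$ small. It uses only that $\T$ is compact and closed under adjoints. The cutoff $u$ in its proof is the familiar construction of quasicentral approximate units, cf.\ \cite{Vo}, \cite{Ar}.

\begin{lem}\label{cutoff}
Let $(v_n)$ be a bounded sequence in $H$ and $\varepsilon>0$. There is an infinite set $I\subset\N$ such that for all $n,m\in I$ some finite rank operator $w\in L(H)$ satisfies
\[\norm w\le2,\qquad[w]\le\varepsilon,\qquad\norm{wv_n-v_m}\le\varepsilon.\]
\end{lem}

\begin{proof}
Let $\T_0\subset\T$ be a finite $\varepsilon/8$-net, closed under adjoints. For $\norm w\le2$, we have $[w]\le\varepsilon$ as soon as $\norm{Tw-wT}\le\varepsilon/2$ for all $T\in\T_0$. Choose $d\in\N$ with $2\norm T/d\le\varepsilon/4$ for all $T\in\T_0$.

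Fix a free ultrafilter $\omega$ on $\N$, and let $\tilde H$ be the ultrapower of $H$. This is the Hilbert space of bounded sequences with inner product $\lim_\omega\langle y_n,z_n\rangle$, modulo null vectors. Each $T$ acts termwise as an operator $\tilde T$, compatibly with adjoints. Let $\xi\in\tilde H$ be the class of $(v_n)$. Let $Z_k$ be the finite dimensional span of the vectors $\tilde T_1\cdots\tilde T_l\xi$ with $0\le l\le k$ and $T_1,\dots,T_l\in\T_0$, and let $Q_k$ be the orthogonal projection onto $Z_k$. Put
\[u=\frac1d(Q_0+\dots+Q_{d-1}).\]
Then $0\le u\le\id$, $u\xi=\xi$, and $u$ has range in $Z_{d-1}$.

Let $D_0=Q_0$, $D_k=Q_k-Q_{k-1}$ for $0<k<d$, and $D_d=\id-Q_{d-1}$, so that $u=\sum_{k=0}^d(1-k/d)D_k$. For $T\in\T_0$, both $\tilde T$ and $\tilde T^*$ map $Z_k$ into $Z_{k+1}$. Hence $D_k\tilde TD_l=0$ when $|k-l|\ge2$, and
\[\tilde Tu-u\tilde T=\frac1d\sum_{k=0}^{d-1}\bigl(D_{k+1}\tilde TD_k-D_k\tilde TD_{k+1}\bigr)\]
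has norm at most $2\norm T/d\le\varepsilon/4$. This commutator maps $Z_d$ into itself.

Choosing representatives for a basis of $Z_d$, we obtain linear maps $J_n:Z_d\to H$ such that $(J_nz)_n$ represents $z$ for each $z\in Z_d$. Since $\dim Z_d<\infty$, along $\omega$ we have, in norm,
\[J_n^*J_n\to\id,\qquad J_n\xi-v_n\to0,\qquad(TJ_n-J_n\tilde T)|Z_{d-1}\to0\quad(T\in\T_0).\]
Put $w=J_muJ_n^*$. The third limit, applied to $T$ and to $T^*$, shows that $TJ_mu-J_m\tilde Tu$ and $uJ_n^*T-u\tilde TJ_n^*$ tend to zero. So on a suitable $I\in\omega$, for all $n,m\in I$, we have $\norm w\le2$, and both
\[wv_n-v_m\qquad\text{and}\qquad Tw-wT-J_m(\tilde Tu-u\tilde T)J_n^*\]
are as small as we please. The lemma follows.
\end{proof}

By a \emph{subquotient} of $H$ we mean a Hilbert space $H'/H''$, where $H''\subset H'\subset H$ are closed $R$-submodules.

\begin{lem}\label{move}
Let $(y_n)$ be a bounded sequence in a subquotient of $H$, and let $\eta>0$. There is an infinite $I\subset\N$ such that for all $n,m\in I$ some $\rho\in R$ satisfies
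\[\norm\rho\le3,\qquad\norm{\rho y_n-y_m}\le\eta.\]
Moreover, $\rho$ can be chosen so that all the $\rho_i(x)$ are within $\eta$ of one finite rank operator.
\end{lem}

\begin{proof}
Lift $(y_n)$ to a bounded sequence in $H$, apply Lemma \ref{cutoff} with $\varepsilon$ small, and use \eqref{near}.
\end{proof}

Part (a) of the next lemma is modelled on the proof that ideals of a Noetherian Banach algebra are closed, see \cite{GR}.

\begin{lem}\label{length}
\begin{enumerate}[(a)]
\item If $y$ is an element of a subquotient of $H$, then $Ry$ is closed.
\item There are closed submodules $0=H_0\subset H_1\subset\dots\subset H_r=H$ such that each $H_k/H_{k-1}$ is generated by any of its nonzero elements.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $S$ be the closure of $Ry$. We claim there is a constant $C$ such that each $z$ in the unit ball of $S$ is within $1/2$ of some $\sigma y$ with $\norm\sigma\le C$. Otherwise there are $z_n$ in this ball with $\norm{z_n-\sigma y}>1/2$ whenever $\norm\sigma\le n$. Apply Lemma \ref{move} to $(z_n)$ with $\eta=1/4$. Fix $n\in I$, and choose $\sigma\in R$ with $\norm{\sigma y-z_n}\le1/12$. For each $m\in I$ there is then $\rho$ with $\norm{\rho\sigma y-z_m}\le1/2$ and $\norm{\rho\sigma}\le3\norm\sigma$. This is a contradiction for large $m$, and the claim is proved. Successive approximation now gives $S=Ry$.

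(b) Suppose $S_1,S_2,\dots$ is a strictly increasing chain of closed submodules, and pick unit vectors $v_n\in S_{n+1}\ominus S_n$. If $n<m$, then $Rv_n\subset S_m$ is orthogonal to $v_m$, contrary to Lemma \ref{move}. For a strictly decreasing chain, pick unit vectors $v_n\in S_n\ominus S_{n+1}$ and argue in the same way with $n>m$. So closed submodules satisfy both chain conditions, and there is a finite chain from $0$ to $H$ in which no further closed submodule can be inserted. In each of its quotients, a nonzero element generates a dense submodule, which is closed by (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{h1}]
Let $0\ne v\in H$. By Lemma \ref{length}(a) and the open mapping theorem, there is $C$ such that each $z\in Rv$ equals $\sigma v$ for some $\sigma$ with $\norm\sigma\le C\norm z$. Apply Lemma \ref{move} to the constant sequence $v$, with $(1+C)\eta\le1/2$, and write $v-\rho v=\sigma v$ with $\norm\sigma\le C\eta$. Then $\theta=\rho+\sigma$ satisfies $\theta v=v$, and there is a finite rank operator $w$ with $\norm{\theta_i(x)-w}\le1/2$ for all $i$ and $x\in U_i$.

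Let $\Omega=\{\lambda\in\C:|\lambda|>1/2\}$. On $U_i\times\Omega$ the operator $A=\lambda-\theta_i(x)+w$ is invertible, and $\lambda-\theta_i(x)=(\id-wA^{-1})A$. So $\lambda-\theta(x)$ is Fredholm, and it is invertible except where the determinant of $\id-wA^{-1}$ on the range of $w$ vanishes. The exceptional points $(x,\lambda)$ thus form an analytic subset of $X\times\Omega$. By Remmert's proper mapping theorem its projection $\Sigma\subset\Omega$ is analytic. Since $\Sigma$ is bounded and $\Omega$ is connected, $\Sigma$ is discrete.

Integrating over a small circle about $1$, we obtain an idempotent
\[P=\frac1{2\pi\sqrt{-1}}\oint(\lambda-\theta)^{-1}\,d\lambda\in R.\]
Each $P(x)$ is the Riesz projection of $\theta(x)$ at $1$, and has finite rank because $\id-\theta(x)$ is Fredholm. As $Pv=v$, the range of $P$ is the required summand.
\end{proof}

If $V$ is an indecomposable bundle of finite rank, then $D=\Gamma(\End V)$ is a finite dimensional local algebra \cite{At}. That is, there is an algebra homomorphism $\chi:D\to\C$ whose kernel is a nilpotent ideal, and the elements outside the kernel are invertible.

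\begin{proof}[Proof of Proposition \ref{h2}]
Put $M=\Gamma(\Hom(V,E))$ and $N=\Gamma(\Hom(E,V))$. By Cauchy's estimates their sup norms are equivalent to $L^2$ norms, so we may regard them as Hilbert spaces. The bilinear form $\beta(g,f)=\chi(gf)$ on $N\times M$ satisfies $\beta(g,\rho f)=\beta(g\rho,f)$ for $\rho\in R$. Let $M_0$ be the closed submodule of those $f$ with $\beta(\cdot,f)=0$, and let $Y=M/M_0$.

We first identify $Y$ with a subquotient of $H$. If $f\notin M_0$, then $gf=\id_V$ for some $g\in N$, and every $f'\in M$ equals $(f'g)f\in Rf$. So $M_0$ contains all proper submodules of $M$, and $M$ is generated by the inclusion $V\to E$. For $0\ne v\in V_p$, the module map $M\to H$, $f\mapsto f(p)v$, therefore has range $Rv$ and kernel inside $M_0$. As $Rv$ is closed, the open mapping theorem shows that $Y$ is topologically isomorphic to a quotient of $Rv$ by a closed submodule.

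Next we show that the injection $Y\to N^*$, $y\mapsto\beta(\cdot,y)$, is bounded below. Otherwise there are unit vectors $y_n$ with $\beta(\cdot,y_n)\to0$ in norm. By Lemma \ref{move} there are an infinite set $I$, an index $m\in I$, and a bounded family $\rho_n\in R$, $n\in I$, with $\norm{\rho_ny_n-y_m}\le1/2$. Let $z$ be a weak cluster point of $\rho_ny_n$. Since $\beta(g,\rho_ny_n)=\beta(g\rho_n,y_n)\to0$ for every $g\in N$, we have $z=0$. Hence $\norm{y_m}\le1/2$, a contradiction.

By duality the map $N\to Y^*$, $g\mapsto\beta(g,\cdot)$, is onto. Because $N$ and $M$ are Hilbert spaces, this map and the quotient map $M\to Y$ have bounded linear right inverses $r:Y^*\to N$ and $s:Y\to M$. Define homomorphisms $\alpha:V\otimes Y\to E$ and $\gamma:E\to V\otimes Y$ by
\[\alpha(v\otimes y)=s(y)v,\qquad(\id\otimes\lambda)\gamma=r(\lambda)\quad(\lambda\in Y^*).\]
The second formula determines $\gamma$, since $Y$ is reflexive. Now $\gamma\alpha\in D\otimes L(Y)$, and the identity $\chi(r(\lambda)s(y))=\lambda(y)$ says that $(\chi\otimes\id)(\gamma\alpha)=\id_Y$. Thus $\gamma\alpha-\id$ is nilpotent and $\gamma\alpha$ is invertible. It follows that $E=\alpha(V\otimes Y)\oplus E'$ with $E'=\Ker\gamma$.

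If $V$ were isomorphic to a summand of $E'$, there would be $f\in M$ and $g\in N$ with $gf=\id_V$ and $g\alpha=0$. Then $\beta(g,\cdot)$ would vanish on $s(Y)+M_0=M$, contrary to $\beta(g,f)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{h3}]
Let $P,P'\in R$ be idempotents whose ranges $V,V'$ are indecomposable and of finite rank. Since $P$ is idempotent and nonzero on $H$, it is nonzero on one of the quotients $S=H_k/H_{k-1}$ of Lemma \ref{length}(b). It suffices to show that $V\cong V'$ if $P'$ is nonzero on the same $S$.

Take nonzero $y\in PS$ and $y'\in P'S$. There are $\rho,\sigma\in R$ with $\rho y=y'$ and $\sigma y'=y$. Then $P\sigma P'\rho P$ fixes $y$. So it is an endomorphism of $V$ that is not nilpotent, hence an automorphism. It factors through $V'$, so $V$ is isomorphic to a summand of $V'$, and therefore to $V'$ itself.
\end{proof}

\section{A Counterexample}\label{sec:ex}

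\begin{prop}
There is a Banach bundle $E\to\P_1$ with $H^1(\P_1,\End E)=0$ that is not elementary.
\end{prop}

\begin{proof}
Every separable Banach space is a quotient of $\ell^1$, so there is a bounded surjection $K:\ell^1\to\ell^2$. No infinite dimensional closed subspace of $\ell^1$ is isomorphic to a Hilbert space. Hence $K$ is strictly singular and $\Ker K$ is not complemented. Let $\zeta$ be the coordinate on $\P_1$, and glue the trivial bundles with fiber $\ell^2\oplus\ell^1$ over $\{\zeta\ne\infty\}$ and $\{\zeta\ne0\}$ by
\[(y_0,z_0)=(\zeta^{-2}y_\infty+\zeta^{-1}Kz_\infty,\ z_\infty).\]
We obtain a locally split exact sequence $0\to A\to E\to T\to0$, with $A=\O(-2)\otimes\ell^2$ and $T=\O\otimes\ell^1$.

By Theorem \ref{kim}, $H^1$ vanishes for $\End A$, $\End T$ and $\Hom(A,T)$. In particular $H^1(\P_1,\Hom(A,E))=0$. The connecting homomorphism
\[L(\ell^1)=\Gamma(\End T)\to H^1(\P_1,\Hom(T,A))=L(\ell^1,\ell^2)\]
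is $S\mapsto KS$, up to sign. It is onto, because an operator on $\ell^1$ can be lifted through $K$ by lifting the images of the basis vectors boundedly. So $H^1(\P_1,\Hom(T,E))=0$ as well. The exact sequence
\[0\to\Hom(T,E)\to\End E\to\Hom(A,E)\to0\]
now gives $H^1(\P_1,\End E)=0$.

Comparing Laurent coefficients, we see that the global sections of $E$ are the constants $(0,z)$ with $z\in\Ker K$. Their values in a fiber form a subspace that is not complemented. For an elementary bundle $\bigoplus V_j\otimes B_j$, however, the values of global sections at $p$ form the complemented subspace $\bigoplus\{e(p):e\in\Gamma(V_j)\}\otimes B_j$. Hence $E$ is not elementary.
\end{proof}

The two local isomorphisms of $E$ with the elementary bundle $A\oplus T$ given by the charts differ by a fiberwise strictly singular homomorphism. Thus Theorem \ref{thm2} fails for strictly singular perturbations, and Theorem \ref{thm3} fails for Banach bundles.

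\end{document}
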